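\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\E}{\mathbb E}
\newcommand{\tx}{\tilde x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf 0}

\title{Tight Revenue Guarantees for Auction Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller facing asymmetric bidders can run a first-price auction and give each bidder her monopoly price as a reserve. For independent regular values, the worst-case equilibrium revenue of this auction was known to lie between $(e-1)/2e\approx0.316$ and $1/2$ of the optimal revenue. This paper proves that it is exactly $1/2$ in Bayes-Nash equilibrium, for a single item and for any number of identical units. It also determines the exact guarantee for the class of all winner-pays-bid mechanisms with competitive efficiency $\mu$. That guarantee is the solution of $\rho=\mu(1-\rho+\rho\ln\rho)$, which is below $0.318$ even for $\mu=1$. Competitive efficiency alone therefore cannot account for the revenue of the first-price auction.
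\end{abstract}

\section{Introduction}

The revenue-optimal auction of \citet{M81} ranks bidders by virtual value, and so depends on every detail of their value distributions. A much simpler design sets one reserve per bidder, equal to the price that would be optimal if she were the only buyer, and otherwise lets the highest bid win. With second-price payments and independent regular values, these \emph{monopoly reserves} secure half of the optimal revenue, and no larger fraction can be promised \citep{HR09}. With first-price payments, asymmetric bidders shade their bids by different amounts, and equilibria rarely have a closed form. This paper asks whether the shading weakens the guarantee.

The best previous answer is the main revenue theorem of \citet{HHT14,HHT23}. They assign to each winner-pays-bid mechanism a \emph{competitive efficiency} $\mu\le1$, which compares its revenue with the bids that agents would need in order to win. They show that, with monopoly reserves, equilibrium revenue is at least a $\mu(e-1)/2e$ fraction of optimal. Single-item and multi-unit first-price auctions have $\mu=1$, so the resulting guarantee is about $0.316$. The worst example they give has ratio $1/2$.

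We close this gap, and we also find the best possible form of the general theorem. Both results concern monopoly reserves and independent regular values.
\begin{itemize}
\item Every Bayes-Nash equilibrium of the first-price auction has at least half of the optimal revenue (Theorem~\ref{thm:single}). The same holds when $k$ identical units are sold to unit-demand bidders (Theorem~\ref{thm:multi}). Strategies may be mixed and ties may be broken by any rule. The constant $1/2$ is tight for every $k$ (Example~\ref{ex:half}).
\item Every Bayes-Nash equilibrium of a winner-pays-bid mechanism with competitive efficiency $\mu$ has at least a $\rho(\mu)$ fraction of the optimal revenue, where $\rho(\mu)$ solves $\rho=\mu(1-\rho+\rho\ln\rho)$ (Theorem~\ref{thm:general}). This is tight for every $\mu\in(0,1]$ (Theorem~\ref{thm:tight}).
\end{itemize}
By the first result, first-price and second-price payments have the same worst-case revenue under monopoly reserves. The second result improves $\mu(e-1)/2e$ for every $\mu$, by a factor that tends to $2e/(e-1)\approx3.16$ as $\mu\to0$. At $\mu=1$ the gain is slight, from $0.3161$ to $0.3178$, and the interest lies in the matching example: no argument that uses only competitive efficiency can reach $1/2$.

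The proof of the first result uses monopoly reserves in two ways. As in earlier work, they exclude negative virtual values. They also limit shading. If an agent's value exceeds $v$ with probability $q$, then her reserve is at least $qv$, so at value $v$ she keeps at most a $1-q$ fraction of her surplus. We compare every agent with a hypothetical entrant who bids against all the equilibrium bids, and bound the optimal revenue by the equilibrium revenue plus a weighted sum of entrant utilities. By independence, the weight needed for an agent at quantile $q$ is $1/(1-q)$. The two factors cancel, and the weighted sum is at most the equilibrium revenue again.

The guarantee of $1/2$ needs independent bids, whereas the theorem of \citet{HHT23} is stated for a class of equilibria that permits some correlation. We do not extend the bound of $1/2$ to that class. Nor do we determine the tight constant for position auctions or for deterministic matroid auctions, where our results place it between $\rho(1)$ and $1/2$.

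\subsection{Related Work}

The closest work is \citet{HHT23}, together with its conference version \citep{HHT14}. We adopt their model and their notion of competitive efficiency. Example~\ref{ex:half} is an atomless, $k$-unit version of their example, which goes back to \citet{HR09}. We know of no earlier improvement of their revenue bound for the first-price auction.

Welfare is better understood. \citet{ST13} prove a guarantee of $1-1/e$ for the first-price auction with a randomized deviation, and \citet{S14} shows that it is tight for correlated values. \citet{HTW18} use independence to improve the guarantee to $0.743$, and \citet{JL22} obtain the tight constant $1-1/e^2$. \citet{HSV26} study the welfare of multi-unit first-price auctions with large supply. They define individual efficiency through an entrant who faces the $k$th highest equilibrium bid, and we use the same entrant to study revenue.

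The positive half of our second result is a short application of known methods. \citet{HNS17} tune the deviation of \citet{ST13} to the mechanism and obtain, in our notation, the welfare guarantee $\mu(1-e^{-1/\mu})$. Theorem~\ref{thm:general} does the corresponding tuning for revenue. The constant $1/\rho(1)\approx3.15$ also appears in the analysis of bilateral trade by \citet{F22}, which \citet{HW25} connect to price-of-anarchy arguments. There it has since been improved to $e$ \citep{BWZ26}. Our construction shows that in the present problem it cannot be improved. Each agent in that construction faces an equal-utility threshold distribution of the kind used by \citet{S14}.

Finally, we compare sums of Bernoulli variables with Poisson variables. Writing probabilities as $1-e^{-\lambda}$ to gain concavity is the Poisson rounding idea of \citet{DRY11}, and Poisson demand is the extreme case in the $k$-unit correlation gap of \citet{Y11}. The comparison we need, Lemma~\ref{lem:poisson}, is proved below.

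\section{Preliminaries}

There are $n$ agents with independent nonnegative values and linear utilities. The distribution $F_i$ of agent $i$'s value has finite mean and a positive density on its support, an interval. We index values by their \emph{quantiles} $q=1-F_i(v)$, which are uniform on $(0,1)$. The value at quantile $q$ is $v_i(q)$, and the \emph{virtual value} is $\phi_i(q)=\frac{d}{dq}[q\,v_i(q)]\le v_i(q)$. Throughout the paper distributions are \emph{regular}, i.e., $\phi_i$ is nonincreasing in $q$. A \emph{monopoly reserve} $r_i>0$ is any maximizer of $p(1-F_i(p))$. Virtual values are nonnegative above it and nonpositive below it, and
\begin{equation}\label{eq:reserve}
q\,v_i(q)\le r_i(1-F_i(r_i))\le r_i\qquad\text{for all }q.
\end{equation}

Feasible allocations form a compact, downward-closed set $\mathcal X\subseteq[0,1]^n$. A \emph{winner-pays-bid mechanism} maps bids $\bb$ to an allocation $\tilde{\mathbf x}(\bb)\in\mathcal X$ and charges agent $i$ the amount $b_i\tx_i(\bb)$. An agent's allocation is nondecreasing in her own bid and is zero if she bids zero. With monopoly reserves, a bid below $r_i$ is replaced by zero, so we may take agent $i$'s \emph{admissible} bids to be $\{0\}\cup[r_i,\infty)$. The \emph{$k$-unit first-price auction} has $\mathcal X=\{\by\in[0,1]^n:\sum_iy_i\le k\}$ and serves the $k$ highest positive bids, or all positive bids if there are fewer than $k$. Ties are broken by any, possibly randomized, function of the bids.

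Given independent, possibly mixed, strategies, let $\tx_i(b)=\E[\tx_i(b,\bb_{-i})]$ for $b\ge0$. The strategies are a \emph{Bayes-Nash equilibrium} if, almost surely, each agent's bid maximizes $(v_i-b)\tx_i(b)$ over admissible $b$. Let $x_i(q)$ be agent $i$'s expected equilibrium allocation at quantile $q$. Write $\Rev$ for the expected equilibrium revenue, $\Opt$ for the optimal expected revenue of a Bayesian incentive compatible and individually rational mechanism, and $a^+=\max(a,0)$. In equilibrium, agents with values below their reserves are not served, and the lowest value in each support has utility zero. The characterization of \citet{M81} therefore gives
\begin{equation}\label{eq:myerson}
\Rev=\sum\nolimits_i\int_0^1\phi_i^+(q)\,x_i(q)\,dq,
\qquad
\Opt=\E\Big[\max_{\by\in\mathcal X}\sum\nolimits_i\phi_i^+(q_i)\,y_i\Big].
\end{equation}

Call a pair $(q,b)$ \emph{active} for agent $i$ if $v_i(q)>r_i$, $\phi_i(q)>0$, and $b$ is a best response at value $v_i(q)$. Almost surely, an agent with positive virtual value has an active pair of quantile and bid. Thus only active pairs matter in \eqref{eq:myerson}.

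\section{Single-Agent Analysis}\label{sec:agent}

This section derives the consequences of best response that we need for first-price auctions. Fix a Bayes-Nash equilibrium of the $k$-unit first-price auction with monopoly reserves. Section~\ref{sec:br} considers an agent in the auction, and Section~\ref{sec:entrant} considers the entrant. Their competition is described as follows.

\begin{definition}
For a bid level $\theta\ge0$, let $s_i(\theta)=\Pr[b_i>\theta]$. Let $G(\theta)$ be the probability that at most $k-1$ bids exceed $\theta$, and let $G_i(\theta)$ be the probability that at most $k-1$ bids of agents other than $i$ exceed $\theta$.
\end{definition}

The function $G$ is the distribution function of the $k$th highest bid (taken to be zero if $n<k$). Whatever the tie-breaking rule,
\begin{equation}\label{eq:win}
G(\theta)\le G_i(\theta)\le\tx_i(b)\qquad\text{whenever }b>\theta.
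\end{equation}

\subsection{Best Response Under Monopoly Reserves}\label{sec:br}

An agent's bid is either below or above a given level $\theta$. In the first case, best response and the reserve limit what she could earn by bidding $\theta$. In the second case, all of her higher values bid above $\theta$ as well.

\begin{lemma}\label{lem:br}
Let $(q,b)$ be active for agent $i$, and write $\phi=\phi_i(q)$ and $x=\tx_i(b)$. For every $\theta\in[0,\phi)$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $(\phi-\theta)\,G_i(\theta)\le(1-q)\,\phi\,x$;
\item[(b)] $G_i(\theta)\le x$ and $s_i(\theta)\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=v_i(q)$, so that $v>r_i$ and $v\ge\phi>\theta$. If $x=0$, the agent's utility is zero. There is an admissible bid in $(\theta,v)$, and it must win with probability zero. Then $G_i(\theta)=0$ by \eqref{eq:win}, and (a) holds. Assume from now on that $x>0$, so that $b\ge r_i$.

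Suppose $b\le\theta$. Bids just above $\theta$ are admissible, so best response and \eqref{eq:win} give $(v-\theta)G_i(\theta)\le(v-b)x$. Hence
\[
(\phi-\theta)\,G_i(\theta)\le\frac{\phi-\theta}{v-\theta}\,(v-b)\,x\le(\phi-b)\,x\le(1-q)\,\phi\,x .
\]
The second inequality holds because $(\phi-\theta)/(v-\theta)$ is nonincreasing in $\theta$ when $\phi\le v$. The third holds because $b\ge r_i\ge qv\ge q\phi$ by \eqref{eq:reserve}. This is (a).

Suppose $b>\theta$. Then $G_i(\theta)\le x$ by \eqref{eq:win}. Let $b'$ be a best response at a value $v'>v$, and let $x'=\tx_i(b')$. Adding the two best-response inequalities gives $(v'-v)(x'-x)\ge0$, so $x'\ge x>0$. Since $b\le v$, a bid $b'<b$ would then be strictly better than $b$ at value $v$. Therefore $b'\ge b>\theta$. Values above $v$ have probability $q$, so $s_i(\theta)\ge q$. This is (b).
\end{proof}

\subsection{Entrant Utility}\label{sec:entrant}

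Different agents face different opponents and different reserves. To compare them on a common scale, we use a bidder who faces all $n$ agents and has no reserve.

\begin{definition}
The \emph{entrant utility} at value $t\ge0$ is $U(t)=\max_{0\le\theta\le t}(t-\theta)G(\theta)$. The entrant's bid $\beta(t)$ is the smallest maximizer, and her allocation is $z(t)=G(\beta(t))$. Her threshold for allocation $y\in(0,1)$ is $\tau(y)=\min\{\theta\ge0:G(\theta)\ge y\}$.
\end{definition}

These quantities exist because $G$ is nondecreasing and right-continuous, which makes the objective upper semicontinuous. For $t>0$ we have $\beta(t)<t$, since bidding $0$ is at least as good as bidding $t$.

\begin{lemma}\label{lem:entrant}
The functions $\beta$ and $z$ are nondecreasing, $U(t)=\int_0^tz(t')\,dt'$, and for every $y\in(0,1)$,
\begin{equation}\label{eq:entrant}
\int_0^\infty(y-z(t))^+\,dt\le y\,\tau(y).
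\end{equation}
\end{lemma}

\begin{proof}
For all $t,t'\ge0$ we have $U(t')\ge(t'-\beta(t))z(t)=U(t)+(t'-t)z(t)$. So $U$ is convex with subgradient $z(t)\in[0,1]$, and $U(0)=0$. It follows that $z$ is nondecreasing and integrates to $U$. If $t<t'$ and $\beta(t')<\beta(t)$, then $z(t')\ge z(t)$ would make $\beta(t')$ a smaller maximizer at $t$. Hence $\beta$ is nondecreasing. Because $z$ is nondecreasing, the left side of \eqref{eq:entrant} equals $\sup_t\,[yt-U(t)]$. The bound follows from $U(t)\ge(t-\tau(y))\,y$.
\end{proof}

\section{Revenue Analysis}\label{sec:revenue}

Equilibrium revenue is both the expected sum of the winning bids and the expected virtual surplus. We bound $\Opt$ by a sum of two terms and charge one to each of these expressions. Section~\ref{sec:single} does this for one item, where the calculation is short. Section~\ref{sec:multi} treats $k$ units, and Section~\ref{sec:half} shows tightness. Throughout, $Q_i(t)$ denotes the probability that agent $i$'s virtual value exceeds $t$. By regularity, for any nonnegative measurable $w$,
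\begin{equation}\label{eq:swap}
\int_0^\infty\!\int_0^{Q_i(t)}w(t,q)\,dq\,dt=\int_0^1\!\int_0^{\phi_i^+(q)}w(t,q)\,dt\,dq .
\end{equation}

\subsection{Single-item Auctions}\label{sec:single}

\begin{theorem}\label{thm:single}
For independent regular values, every Bayes-Nash equilibrium of the single-item first-price auction with monopoly reserves has $\Rev\ge\Opt/2$.
\end{theorem}

\begin{proof}
With one item, $G=(1-s_i)G_i$. Apply Lemma~\ref{lem:br} to an active pair with $\theta=\beta(\phi)$. Either alternative gives $U(\phi)=(\phi-\theta)G(\theta)\le(1-q)\phi x$. Averaging over the agent's bid, for almost every $q$,
\begin{equation}\label{eq:cancel}
\frac{U(\phi_i^+(q))}{1-q}\le\phi_i^+(q)\,x_i(q).
\end{equation}

Let $\Lambda(t)=\sum_i\int_0^{Q_i(t)}\frac{dq}{1-q}$. By independence, the highest virtual value exceeds $t$ with probability $1-e^{-\Lambda(t)}$. With the convention $0\cdot\infty=0$, we obtain
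\begin{align*}
\Opt&=\int_0^\infty\!\int_0^{\Lambda(t)}e^{-\lambda}\,d\lambda\,dt\\
&\le\int_0^\infty\!\int_0^\infty(e^{-\lambda}-z(t))^+\,d\lambda\,dt+\int_0^\infty z(t)\Lambda(t)\,dt\\
&\le\int_0^\infty e^{-\lambda}\,\tau(e^{-\lambda})\,d\lambda+\sum\nolimits_i\int_0^1\frac{U(\phi_i^+(q))}{1-q}\,dq\\
&\le\Rev+\Rev .
\end{align*}
The second line uses $e^{-\lambda}\le(e^{-\lambda}-z)^++z$. The third uses Lemma~\ref{lem:entrant} and \eqref{eq:swap}. In the third line, the first term equals $\int_0^1\tau(y)\,dy$, which is the expected highest bid. The second term is at most the expected virtual surplus, by \eqref{eq:cancel}.
\end{proof}

\subsection{Multi-unit Auctions}\label{sec:multi}

\begin{theorem}\label{thm:multi}
For independent regular values and every $k\ge1$, every Bayes-Nash equilibrium of the $k$-unit first-price auction with monopoly reserves has $\Rev\ge\Opt/2$.
\end{theorem}

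With several units the entrant can win even when agent $i$ outbids her, so alternative (b) of Lemma~\ref{lem:br} no longer yields \eqref{eq:cancel}. We will show that the weight $z/(1-q)$ in the preceding proof can be capped at $G_i$ whenever $q\le s_i$, which is what alternative (b) supplies. This is a statement about sums of independent random variables and does not involve incentives.

For $\ba\in[0,1]^n$ and $\lambda\ge0$, let $N(\ba,\lambda)$ be the sum of independent Bernoulli variables with means $a_1,\dots,a_n$ and an independent Poisson variable with mean $\lambda$. Define
\[
f(\ba,\lambda)=\E[\min(k,N(\ba,\lambda))],\qquad g(\ba,\lambda)=\Pr[N(\ba,\lambda)\le k-1],
\]
and $p(\ba,\lambda)=\Pr[N(\ba,\lambda)=k-1]$. Subscripts on $g$ and $p$ list Bernoulli variables that are omitted from the sum. Direct differentiation gives, for $j\ne i$,
\begin{equation}\label{eq:derivs}
\partial_if=g_i,\quad\partial_\lambda f=g,\quad\partial_ig=-p_i,\quad\partial_\lambda g=-p,\quad\partial_jg_i=-p_{ij},\quad\partial_\lambda g_i=-p_i .
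\end{equation}
Let $\pi(\lambda)=g(\bz,\lambda)$. This function decreases strictly from $1$ to $0$ and has integral $k$. For $k=1$ it is $e^{-\lambda}$.

\begin{lemma}\label{lem:poisson}
Let $\bs\in[0,1]^n$ and $z=g(\bs,0)$. For $q\in(0,1)$ define
\[
w_i(q;\bs)=\begin{cases}\min\{z/(1-q),\,g_i(\bs,0)\}&\text{if }q\le s_i,\\ z/(1-q)&\text{if }q>s_i.\end{cases}
\]
Then
\begin{equation}\label{eq:lower}
f(\bs,0)\ge\int_0^\infty\pi(\lambda)\,\mathbf 1\{\pi(\lambda)>z\}\,d\lambda,
\end{equation}
and for every $\bq\in[0,1]^n$,
\begin{equation}\label{eq:upper}
f(\bq,0)\le\int_0^\infty(\pi(\lambda)-z)^+\,d\lambda+\sum\nolimits_i\int_0^{q_i}w_i(q;\bs)\,dq .
\end{equation}
\end{lemma}

\begin{proof}
If $z=0$, then $f(\bs,0)=k$, and both claims follow from $\int\pi=k$. If $z=1$, then \eqref{eq:lower} is trivial, and \eqref{eq:upper} follows from $w_i\ge1$ and $f(\bq,0)\le\sum_iq_i$. Assume $0<z<1$. The plan is to exchange Bernoulli mass for Poisson mass while holding $g$ equal to $z$.

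We use the standard fact that convolution preserves the class of nonnegative log-concave sequences without internal zeros \citep[e.g.,][]{KG71}. Thus the mass function $(m_h)_{h\in\mathbb Z}$ of any sum of independent Bernoulli and Poisson variables is supported on an interval and satisfies
\begin{equation}\label{eq:lc}
m_h\,m_{k-2}\ge m_{h-1}\,m_{k-1}\qquad\text{for all }h\le k-1 .
\end{equation}

Consider $\ba$ in the box $\bz\le\ba\le\bs$. We have $g(\ba,0)\ge z>0$, and $g(\ba,\cdot)$ decreases strictly to $0$. So there is a unique $\lambda(\ba)\ge0$ with $g(\ba,\lambda(\ba))=z$. It is continuous in $\ba$, and $\lambda(\bs)=0$. Since $0<z<1$, the support of $N(\ba,\lambda(\ba))$ contains $k-1$, so $p>0$ there. The function $g$ is a polynomial times $e^{-\lambda}$, and the implicit function theorem shows that $\lambda(\cdot)$ is continuously differentiable on the box, with $\partial_i\lambda=-p_i/p$. In the next two steps, $f$, $g_i$, $p$, $p_i$ and $p_{ij}$ are evaluated at $(\ba,\lambda(\ba))$, and $d/da_i$ includes the change in $\lambda(\ba)$.

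\emph{Step 1: $f$ is nondecreasing on the box.} Let $m$ be the mass function of the sum with variable $i$ omitted. Then $p_i=m_{k-1}$, $p=(1-a_i)m_{k-1}+a_im_{k-2}$, $g_i=\sum_{h\le k-1}m_h$, and $z=(1-a_i)g_i+a_i\sum_{h\le k-1}m_{h-1}$. By \eqref{eq:derivs} and \eqref{eq:lc},
\[
\frac{df}{da_i}=\frac{g_i\,p-z\,p_i}{p}=\frac{a_i}{p}\sum_{h\le k-1}\big(m_hm_{k-2}-m_{h-1}m_{k-1}\big)\ge0 .
\]
Hence $f(\bs,0)\ge f(\bz,\lambda(\bz))=\int_0^{\lambda(\bz)}\pi(\lambda)\,d\lambda$, which is \eqref{eq:lower}.

\emph{Step 2: each $g_i$ is nondecreasing on the box.} We have $dg_i/da_i=p_i^2/p\ge0$. For $j\ne i$, let $m$ now be the mass function with both $i$ and $j$ omitted. Then $p_{ij}=m_{k-1}$ and
\begin{gather*}
p_i=(1-a_j)m_{k-1}+a_jm_{k-2},\qquad p_j=(1-a_i)m_{k-1}+a_im_{k-2},\\
p=(1-a_i)(1-a_j)m_{k-1}+(a_i+a_j-2a_ia_j)m_{k-2}+a_ia_jm_{k-3}.
\end{gather*}
By \eqref{eq:derivs} and \eqref{eq:lc},
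\[
\frac{dg_i}{da_j}=\frac{p_i\,p_j-p\,p_{ij}}{p}=\frac{a_ia_j}{p}\big(m_{k-2}^2-m_{k-3}m_{k-1}\big)\ge0 .
\]
Therefore $g_i(\ba,\lambda(\ba))\le g_i(\bs,0)$. The formula for $z$ in Step~1 also gives $(1-a_i)g_i\le z$. Together, these bounds say that
\begin{equation}\label{eq:slope}
g_i(\ba,\lambda(\ba))\le w_i(a_i;\bs)\qquad\text{on the box, whenever }0<a_i<1 .
\end{equation}

\emph{Step 3: integration.} Let $\psi(\ba)=f(\ba,\lambda(\ba))-z\lambda(\ba)$. The derivative of $f(\ba,\lambda)-z\lambda$ in $\lambda$ is $g(\ba,\lambda)-z$, which is decreasing and vanishes at $\lambda(\ba)$. Consequently $\psi(\ba)=\max_{\lambda\ge0}[f(\ba,\lambda)-z\lambda]$ and $\partial_i\psi(\ba)=g_i(\ba,\lambda(\ba))$. Moreover $\psi(\bz)=\int_0^\infty(\pi(\lambda)-z)^+d\lambda$. Integrating \eqref{eq:slope} one coordinate at a time, we find that for all $\ba$ in the box and all $\lambda\ge0$,
\begin{equation}\label{eq:box}
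f(\ba,\lambda)\le\psi(\bz)+\sum\nolimits_i\int_0^{a_i}w_i(q;\bs)\,dq+z\lambda .
\end{equation}

Now take any $\bq$. If $q_i=1>s_i$ for some $i$, the right side of \eqref{eq:upper} is infinite. Otherwise set $a_i=\min(q_i,s_i)$ and $\lambda_i=\int_{a_i}^{q_i}\frac{dq}{1-q}$. The sum of a Bernoulli variable with mean $a_i$ and an independent Poisson variable with mean $\lambda_i$ is zero with probability $(1-a_i)e^{-\lambda_i}=1-q_i$. It therefore stochastically dominates a Bernoulli variable with mean $q_i$, and so $f(\bq,0)\le f(\ba,\sum_i\lambda_i)$. Since $z\lambda_i=\int_{a_i}^{q_i}w_i(q;\bs)\,dq$, inequality \eqref{eq:box} gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Bids are independent, so $G(\theta)=g(\bs(\theta),0)$ and $G_i(\theta)=g_i(\bs(\theta),0)$. The sum of the $k$ largest of some nonnegative numbers is the integral over levels of the count above that level, capped at $k$. Thus
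\[
\Rev=\int_0^\infty f(\bs(\theta),0)\,d\theta,\qquad\Opt=\int_0^\infty f(\mathbf Q(t),0)\,dt .
\]
For each $t$, apply \eqref{eq:upper} with $\bs=\bs(\beta(t))$ and $\bq=\mathbf Q(t)$, so that $z=z(t)$. Integrating over $t$ and using \eqref{eq:swap},
\begin{equation}\label{eq:split}
\Opt\le\int_0^\infty\!\int_0^\infty(\pi(\lambda)-z(t))^+\,d\lambda\,dt+\sum\nolimits_i\int_0^1\!\int_0^{\phi_i^+(q)}w_i\big(q;\bs(\beta(t))\big)\,dt\,dq .
\end{equation}

By \eqref{eq:entrant}, the first term is at most
\[
\int_0^\infty\pi(\lambda)\,\tau(\pi(\lambda))\,d\lambda
=\int_0^\infty\!\int_0^\infty\pi(\lambda)\,\mathbf 1\{\pi(\lambda)>G(\theta)\}\,d\lambda\,d\theta
\le\int_0^\infty f(\bs(\theta),0)\,d\theta=\Rev .
\]
The first equality holds because $G(\theta)<y$ exactly when $\theta<\tau(y)$, and the inequality is \eqref{eq:lower}.

For the second term, take an active pair $(q,b)$ with virtual value $\phi$ and allocation $x$, and apply Lemma~\ref{lem:br} with $\theta=\beta(\phi)$. Under alternative (a), the bound $w_i\le z(t)/(1-q)$ gives
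\[
\int_0^\phi w_i\big(q;\bs(\beta(t))\big)\,dt\le\frac{U(\phi)}{1-q}\le\frac{(\phi-\theta)G_i(\theta)}{1-q}\le\phi x .
\]
Under alternative (b), every $t\le\phi$ has $\beta(t)\le\theta$, so $s_i(\beta(t))\ge q$ and $G_i(\beta(t))\le x$. The integrand is then at most $x$, and the integral is again at most $\phi x$. Averaging over bids and quantiles and using \eqref{eq:myerson}, the second term of \eqref{eq:split} is at most $\Rev$.
\end{proof}

\subsection{Lower Bounds}\label{sec:half}

Our examples use an atomless approximation of the truncated equal-revenue distribution.

\begin{definition}\label{def:D}
For $\delta\in(0,1)$ and $\ell=1/\delta$, the distribution $D_\delta$ has value $v^\delta(q)=\big(\delta^\ell+(1-\delta^\ell)q^\ell\big)^{-1/\ell}$ at quantile $q$.
\end{definition}

Its support is $[1,1/\delta]$. Its virtual value is $\delta^\ell v^\delta(q)^{\ell+1}$, which is positive and decreasing in $q$. So $D_\delta$ is regular, and its unique monopoly reserve is $1$. The high price $v^\delta(\delta)$ sells with probability $\delta$ and earns $\delta\,v^\delta(\delta)\ge2^{-\delta}$, nearly the monopoly revenue.

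\begin{example}\label{ex:half}
Let $\delta<1/2$. There are $k$ units, $k$ strong agents with values from $D_\delta$, and $k$ weak agents with values uniform on $[1-\delta,1]$. The monopoly reserves are $1$ and $1-\delta$. It is an equilibrium for every agent to bid her reserve: strong agents win at their lowest positive admissible bid, and a weak agent would have to bid at least $1$ to win. The revenue is $k$. Alternatively, the seller can offer each unit to its own strong agent at price $v^\delta(\delta)$ and, if it is refused, to its own weak agent at price $1-\delta$. This earns at least $k(2^{-\delta}+(1-\delta)^2)$, which tends to $2k$ as $\delta\to0$.
\end{example}

\section{Beyond Multi-unit Auctions}\label{sec:general}

We now consider arbitrary winner-pays-bid mechanisms and ask how much revenue their competitive efficiency guarantees. Section~\ref{sec:guarantee} proves a bound, and Section~\ref{sec:tight} shows that it is the best possible.

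\begin{definition}[\citealp{HHT23}]\label{def:ce}
A winner-pays-bid mechanism has \emph{competitive efficiency} at least $\mu$ if, for all bids $\bb$ and all $\by\in\mathcal X$,
\begin{equation}\label{eq:ce}
\sum\nolimits_ib_i\,\tx_i(\bb)\ge\mu\sum\nolimits_i\int_0^\infty\big(y_i-\tx_i(\theta,\bb_{-i})\big)^+d\theta .
\end{equation}
\end{definition}

The integral is agent $i$'s \emph{threshold surplus}. \citet{HHT23} impose the inequality for interim allocations under all joint distributions of values and bids. The two forms are equivalent, since \eqref{eq:ce} is the case of degenerate distributions and implies the general case by convexity of $(\cdot)^+$.

For $\mu\in(0,1]$, let $\rho=\rho(\mu)\in(0,1)$ solve
\begin{equation}\label{eq:rho}
\rho=\mu\,(1-\rho+\rho\ln\rho).
\end{equation}
The expression in parentheses decreases from $1$ to $0$ on $(0,1)$. So the solution is unique, it increases with $\mu$, and $\rho(\mu)/\mu\to1$ as $\mu\to0$. Numerically, $\rho(1)\approx0.3178<1/e$. The function $a\mapsto1-a+\rho\ln a-\rho/\mu$ has its unique maximum, zero, at $a=\rho$. Evaluating it at $a=1/e$ shows that
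\[
\rho(\mu)>\frac{\mu}{1+\mu}\cdot\frac{e-1}{e}\ge\mu\,\frac{e-1}{2e}.
\]

\subsection{Robust Revenue Guarantees}\label{sec:guarantee}

\begin{theorem}\label{thm:general}
Consider a winner-pays-bid mechanism with competitive efficiency at least $\mu\in(0,1]$, run with monopoly reserves. For independent regular values, every Bayes-Nash equilibrium has $\Rev\ge\rho(\mu)\,\Opt$.
\end{theorem}

\begin{proof}
Consider a best-responding agent $i$ at quantile $q$, with value $v>r_i$, virtual value $\phi>0$, and allocation $x=x_i(q)$. Her utility is at most $(v-r_i)x$. So $(v-\theta)\tx_i(\theta)\le(v-r_i)x$ for $\theta\ge r_i$, and in particular $\tx_i(\theta)\le\tx_i(r_i)\le x$ for $\theta<r_i$. For all $\theta\in[0,\phi)$, therefore,
\[
\tx_i(\theta)\le\frac{vx}{v-\theta}\le\frac{\phi x}{\phi-\theta}.
\]
It follows that, for every $y\in[0,1]$,
\begin{equation}\label{eq:cover}
\int_0^\infty(y-\tx_i(\theta))^+d\theta\ge\int_0^{(1-\rho)\phi}\Big(y-\frac{\phi x}{\phi-\theta}\Big)d\theta=(1-\rho)\,\phi y-\ln(1/\rho)\,\phi x .
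\end{equation}

Apply \eqref{eq:ce} to the equilibrium bids and the allocation that attains $\Opt$ in \eqref{eq:myerson}. Let $y_i(q)$ be agent $i$'s expected share of that allocation given her quantile. Then
\[
\frac{\Rev}{\mu}\ge\sum\nolimits_i\int_0^1\!\int_0^\infty(y_i(q)-\tx_i(\theta))^+d\theta\,dq\ge(1-\rho)\,\Opt-\ln(1/\rho)\,\Rev .
\]
The first inequality is Jensen's, conditional on agent $i$'s quantile. The second is \eqref{eq:cover} together with \eqref{eq:myerson}. By \eqref{eq:rho}, $1/\mu+\ln(1/\rho)=(1-\rho)/\rho$, and the theorem follows.
\end{proof}

This proof uses only that no agent prefers a fixed bid to her equilibrium outcome, and the identity \eqref{eq:myerson}. With $\tx_i(\theta)$ conditioned on the agent's value, it also applies to correlated equilibria with those two properties. The revenue theorem of \citet{HHT23} relies on the same two properties.

\subsection{Lower Bounds}\label{sec:tight}

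The proof of Theorem~\ref{thm:general} counts each payment twice, once as the payer's virtual surplus and once as a threshold for others. A tight example must give almost every payment both roles. We arrange classes of agents in a tree, so that each class is blocked by its children and helps to block its parent.

\begin{theorem}\label{thm:tight}
For every $\mu\in(0,1]$ and $\epsilon>0$, there are a winner-pays-bid mechanism with competitive efficiency at least $\mu$, independent regular values, and a pure-strategy Bayes-Nash equilibrium under monopoly reserves with $\Rev\le(\rho(\mu)+\epsilon)\,\Opt$.
\end{theorem}

\begin{proof}
Fix rationals $\alpha,\delta\in(0,1)$ and positive integers $M$, $J$ and $L$. Let $\sigma=(1-\alpha)/M$, and for $m=0,\dots,M$ let
\[
\eta_m=\alpha+m\sigma,\qquad\gamma_m=1-(1-\delta)\,\alpha/\eta_m .
\]
Then $\delta=\gamma_0<\gamma_1<\dots<\gamma_M<1$.

\emph{Agents.} There is a class for each word $C$ of length at most $J$ over $\{1,\dots,M\}$. Class $C$ has $n_C$ agents, whose values are independent draws from $D_\delta$ multiplied by $r_C$. Their monopoly reserve is $r_C$, and their highest possible value is $H_C=r_C/\delta$. The root (the empty word) has $n_\emptyset=L$ and $r_\emptyset=1$. The child $Cm$ of $C$ has
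\[
n_{Cm}=\delta\sigma\,n_C/\alpha,\qquad r_{Cm}=\mu\,\gamma_mH_C .
\]
We consider only $L$ for which every $\alpha n_C$ and $\sigma n_C$ is an integer. There are arbitrarily large such $L$.

\emph{Mechanism.} After bids are submitted, each class $C$ is split uniformly at random into a group $0$ of size $\alpha n_C$ and groups $1,\dots,M$ of size $\sigma n_C$ each. The groups are placed in disjoint markets.
\begin{itemize}
\item For $|C|<J$ and $1\le m\le M$, market $(C,m)$ contains group $m$ of class $C$, the \emph{challengers}, and group $0$ of class $Cm$, the \emph{incumbents}. It has $k_C=\delta\sigma n_C$ units, exactly one per incumbent. A challenger's score is her bid, and an incumbent's score is her bid divided by $\mu$. The $k_C$ highest positive scores win.
\item Group $0$ of the root has its own market with one unit per agent, in which every positive bid wins.
\item For $|C|=J$, groups $1,\dots,M$ of class $C$ cannot be served.
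\end{itemize}
Each split determines a set of feasible allocations, through the supply of each market. The mechanism's allocation is the average over splits, and $\mathcal X$ consists of all averages of one feasible allocation per split. This is a convex combination of mechanisms in the sense of \citet{HHT23}.

\emph{Competitive efficiency.} Fix a split and bids, and let $S$ be the $k_C$th highest score in market $(C,m)$. Any agent in this market wins by bidding more than $S$, so its total threshold surplus is at most $k_CS$. If $S>0$, there are $k_C$ winners and each pays at least $\mu S$. All agents outside these markets have zero threshold surplus. Thus \eqref{eq:ce} holds for every split, and by convexity of $(\cdot)^+$ it holds for the average.

\emph{Equilibrium.} Let every agent bid her reserve. In market $(C,m)$, incumbents score $\gamma_mH_C$ and challengers score $r_C=\gamma_0H_C$, so the incumbents win. Hence an agent wins exactly when she is in group $0$, and in class $C$ with value $v$ her utility is $(v-r_C)\alpha\ge0$. Suppose she deviates to a bid $b\ge r_C$, and let $m\in\{0,\dots,M\}$ be the largest index with $\gamma_mH_C\le b$. She still loses in groups $m+1,\dots,M$, so she wins with probability at most $\eta_m$. If her utility is positive, it is at most
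\[
(v-\gamma_mH_C)\,\eta_m=(1-\delta)\alpha H_C-(H_C-v)\,\eta_m\le(1-\delta)\alpha H_C-(H_C-v)\,\alpha=(v-r_C)\,\alpha .
\]
So no deviation is profitable.

\emph{Revenue.} Let $\kappa=(\mu/\alpha)\sum_{m=1}^M\sigma\gamma_m$. The definitions give $\sum_mn_{Cm}r_{Cm}=\kappa\,n_Cr_C$, and hence $\sum_{|C|=j}n_Cr_C=L\kappa^j$. The equilibrium revenue is
\[
\Rev=\alpha L\sum\nolimits_{j=0}^J\kappa^j .
\]
Now consider offering every agent of class $C$ the price $r_Cv^\delta(\delta)$, payable only if she is served, and rationing each market uniformly among those who accept. This mechanism is truthful and individually rational. Market $(C,m)$ has $k_C(1+1/\delta)$ agents, and each accepts independently with probability $\delta$. By the law of large numbers, an accepting agent there is served with probability tending to $1/(1+\delta)$ as $L\to\infty$. There is no rationing in the root's own market. Counting only the classes with $|C|<J$, whose agents are always in some market,
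\[
\Opt\ge(1-o(1))\,\frac{2^{-\delta}}{1+\delta}\,L\sum\nolimits_{j=0}^{J-1}\kappa^j .
\]

Fix $J$ and let $L\to\infty$. Then let $\delta\to0$, $M\to\infty$, and $\alpha\to\rho=\rho(\mu)$. By \eqref{eq:rho},
\[
\kappa\to\frac{\mu}{\rho}\int_\rho^1\Big(1-\frac{\rho}{\eta}\Big)d\eta=\frac{\mu}{\rho}\,(1-\rho+\rho\ln\rho)=1 .
\]
Our upper bound on $\Rev/\Opt$ therefore tends to $\rho\,(J+1)/J$, which is less than $\rho+\epsilon$ for large $J$.
\end{proof}

For $\mu=1$, every market in this construction is an ordinary multi-unit first-price auction. If the split were announced before bidding, Theorem~\ref{thm:multi} would apply in each market and guarantee half of the same optimal revenue. With the split hidden, the ratio can be as low as $0.318$. Competitive efficiency is closed under convex combination of mechanisms, but the revenue guarantee of $1/2$ is not.

\end{document}
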